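# A short proof that Shiryaev's rule is asymptotically optimal for hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuh and Tartakovsky [FT, Theorem 4.1] showed that Shiryaev's change detection rule asymptotically minimizes moments of the detection delay in finite-state hidden Markov models. We give a short proof that needs no rate of convergence in the law of large numbers. The ordinary law of large numbers determines the delay in probability, and a majority vote over blocks of observations gives uniform integrability. The proof also removes their moment conditions on the observations and their $(r+1)$-st moment condition on the log-likelihood ratio.

## 1. The theorem

**Model.** For $j=\infty$ (before the change) and $j=0$ (after it), let $Z_n=(X_n,Y_n)$, $n\ge0$, be a Markov chain with $X_n\in\{1,\dots,d\}$. Its transition kernel from $(x,y)$ is
$$a_j(x,x')\,f_j(y'\mid x',y)\,Q(dy').$$
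Write $P_j$ for the law of the stationary chain and $P_j^z$ for the law of the chain started at $z$.

Only $Y$ is observed. Let $Y_k^n=(Y_k,\dots,Y_n)$ and $\mathcal F_n=\sigma(Y_0^n)$. Let $p_j$ denote densities and conditional densities of observations under $P_j$. As in [FT, §2], $P_0$ and $P_\infty$ are assumed equivalent on every $\mathcal F_n$. Put
$$L_n=\frac{p_0(Y_0^n)}{p_\infty(Y_0^n)},\qquad L_{-1}=1,\qquad L_n^k=\frac{L_n}{L_{k-1}}.$$

A change at time $k\ge0$ gives the observations the law $P_k$ with densities $p_\infty(Y_0^{k-1})\,p_0(Y_k^n\mid Y_0^{k-1})$. Equivalently, $dP_k=L_{k-1}^{-1}\,dP_0$. In particular,
$$P_k=P_\infty\ \text{ on }\mathcal F_{k-1},\qquad dP_k=L_n^k\,dP_\infty\ \text{ on }\mathcal F_n\quad(n\ge k).\tag{1}$$

The change point $\nu$ has prior $(\omega_k)_{k\ge0}$, whose tail $\Omega_n=\sum_{k>n}\omega_k$ satisfies
$$-n^{-1}\log\Omega_n\to c\in[0,\infty).\tag{2}$$
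Let $P$ and $E$ refer to the joint law of $\nu$ and $Y$. For a stopping time $T\ge1$, set
$$\mathrm{PFA}(T)=P(T<\nu),\qquad D_m(T)=E[(T-\nu)^m\mid T\ge\nu],$$
and let $\mathbb C_\alpha=\{T:\mathrm{PFA}(T)\le\alpha\}$. Shiryaev's rule stops when the posterior odds of a change reach $A$:
$$T_A=\inf\{n\ge1:R_n\ge A\},\qquad R_n=\frac1{\Omega_n}\sum_{k=0}^n\omega_kL_n^k .$$

**Hypotheses.**

* **(H1)** The matrices $a_0,a_\infty$ are irreducible and aperiodic. For all $j$ and $x$, almost surely $P_j(X_0=x\mid Y_0)>0$ and $f_j(Y_1\mid x,Y_0)>0$. (By equivalence, it does not matter under which of the two laws.)
* **(H2)** The process $Y$ is ergodic under $P_0$.
* **(H3)** The pre-change chain is $V$-uniformly ergodic. That is, for some $V\ge1$ with $C:=E_\infty V(Z_0)<\infty$,
$$\varepsilon_n:=\sup_z\sup_{|h|\le V}\frac{|E_\infty^zh(Z_n)-E_\infty h(Z_0)|}{V(z)}\to0 .$$

Lemma 1 below shows that $n^{-1}\log L_n$ converges $P_0$-a.s. to a constant $K$, the Kullback–Leibler rate.

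**Theorem.** *Assume (H1)–(H3), (2) and $0<K<\infty$. Let $m>0$. If $c=0$, assume also that $\sum_k\omega_k|\log\omega_k|^m<\infty$.*

*(i) As $A\to\infty$,*
$$D_m(T_A)\sim\Big(\frac{\log A}{K+c}\Big)^m .$$

*(ii) If $A_\alpha=(1-\alpha)/\alpha$, then $T_{A_\alpha}\in\mathbb C_\alpha$ and, as $\alpha\to0$,*
$$\inf_{T\in\mathbb C_\alpha}D_m(T)\sim\Big(\frac{|\log\alpha|}{K+c}\Big)^m\sim D_m(T_{A_\alpha}).$$
*The same holds for any thresholds with $T_{A_\alpha}\in\mathbb C_\alpha$ and $\log A_\alpha\sim|\log\alpha|$.*

*(iii) As $A\to\infty$, $-\log\mathrm{PFA}(T_A)\sim\log A$.*

Section 5 checks that this contains the main theorem of [FT], their Theorem 4.1. Their separate results on $\alpha$-dependent priors, the Shiryaev–Roberts rule and higher-order expansions are not treated here.

## 2. Previous results and what is new

Shiryaev [Sh] proved exact optimality for i.i.d. data and a geometric prior. For dependent data, Lai [La] obtained first-order results for the mean delay under a condition that is uniform over past observations. Tartakovsky and Veeravalli [TV] treated moments up to order $r$, assuming $r$-quick convergence of the normalized log-likelihood ratio. Tartakovsky [T] weakened this to $r$-complete convergence. Each of these general theorems leaves a uniform or quantitative law of large numbers to be verified in the model at hand.

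For hidden Markov models, [FT] obtain (i) and (ii) for $m\le r$. They assume their conditions C1–C2 and a finite $(r+1)$-st moment of the log-likelihood ratio. Their proof uses:

1. $V$-uniform ergodicity of the chain enlarged by both filters [F1, F2];
2. a solution of the Poisson equation for that chain;
3. a quick-convergence theorem for Markov random walks [FZ];
4. the general theorem of [TV].

The simplest proof I know of is this one, possibly with [T] in the last step. This account is from memory, as I could not search the literature.

**What is new.** The proof below uses none of these four ingredients. It rests on the observation that the sharp constant $K+c$ is needed only for convergence in probability. To pass to moments, a tail bound with arbitrarily poor constants is enough, and a majority vote supplies one.

The theorem is also stronger. It needs neither the $(r+1)$-st moment condition nor the moment condition in C2, and it needs no mixing rate after the change. For a geometric prior it gives all moments at once.

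**Borrowed ideas.** The lower bound is a fixed-time version of the change of measure in [La, TV]. Using subadditive ergodic theory for hidden Markov likelihoods goes back to Leroux [Le], and the matrix notation follows [F1]. Amplifying a test by repetition, and using tests to control likelihood ratios, are classical devices; see Schwartz [Sc].

Beyond elementary probability, the proof uses one textbook result.

> **Furstenberg–Kesten theorem [FK].** If $(H_n)$ is a stationary ergodic sequence of $d\times d$ matrices with $E\log^+\|H_1\|<\infty$, then $n^{-1}\log\|H_n\cdots H_1\|$ converges a.s. to a constant in $[-\infty,\infty)$.

## 3. Two lemmas

Let $\|\cdot\|$ be the sum of the absolute values of the entries, and define matrices
$$M_i^j(x',x)=a_j(x,x')f_j(Y_i\mid x',Y_{i-1}).$$
Then $\|M_n^j\cdots M_1^ju\|$ is the density of $Y_1^n$ given $Y_0$ in model $j$, when $X_0$ has conditional law $u$.

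**Lemma 1 (law of large numbers).** *There is a constant $K\in(-\infty,\infty]$ such that $P_0$-a.s., simultaneously for all probability vectors $u,v$,*
$$\frac1n\log\frac{\|M_n^0\cdots M_1^0u\|}{\|M_n^\infty\cdots M_1^\infty v\|}\to K.$$

*Proof.* Put $\bar f_i=\frac1{2d}\sum_{j,x}f_j(Y_i\mid x,Y_{i-1})$ and $H_i^j=M_i^j/\bar f_i$. Replacing $M$ by $H$ does not change the ratio. The $H_i^j$ are bounded, so by (H2) and Furstenberg–Kesten, $n^{-1}\log\|H_n^j\cdots H_1^j\|$ tends $P_0$-a.s. to a constant $\lambda_j<\infty$.

Choose $q$ such that the $q$-th powers of $a_0$ and $a_\infty$ have positive entries. By (H1), a.s. the vector $w=H_q^j\cdots H_1^ju$ has positive entries for every probability vector $u$. For any nonnegative matrix $H$,
$$(\min w)\|H\|\le\|Hw\|\le(\max w)\|H\|.$$
Taking $H=H_n^j\cdots H_{q+1}^j$ and using stationarity gives $n^{-1}\log\|H_n^j\cdots H_1^ju\|\to\lambda_j$ for all $u$.

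It remains to exclude $\lambda_0=-\infty$. Let $U_n=\bar f_1\cdots\bar f_n/p_0(Y_1^n\mid Y_0)$, so that $n^{-1}\log U_n\to-\lambda_0$. Since $\bar f$ is a transition density, $E_0U_n\le1$. Fatou's lemma therefore gives $\lambda_0\ge0$. Take $K=\lambda_0-\lambda_\infty$. ∎

In particular, $n^{-1}\log L_n\to K$ $P_0$-a.s. Since $P_k\ll P_0$,
$$n^{-1}\log L_{k+n}^k\to K\qquad P_k\text{-a.s., for each }k.\tag{3}$$

**Lemma 2 (majority vote).** *Suppose $K>0$. There is an integer $b\ge1$ such that, for all $k\ge0$ and $N\ge1$, some event $G\in\mathcal F_{k+Nb}$ satisfies*
$$P_k(G^c)\le2^{-N},\qquad P_\infty(G)\le C\,2^{-N}.$$

*Proof.* **One vote.** Let $\delta=1/16$ and
$$B_\ell=\Big\{\max_x\,p_0(Y_1^\ell\mid X_0=x,Y_0)>\delta\,p_\infty(Y_1^\ell\mid Y_0)\Big\}.$$
Integrating the reverse inequality over $B_\ell^c$ gives
$$P_0^z(B_\ell^c)\le\delta\qquad\text{for every }z.\tag{4}$$

Next, $B_\ell\subset\{L_\ell>\eta\}$, where $\eta=\delta L_0\min_xP_0(X_0=x\mid Y_0)$ is a.s. positive and does not depend on $\ell$. Since $K>0$,
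$$E_\infty\min(L_\ell,1)=E_0\min(1,L_\ell^{-1})\to0 .$$
Hence $P_\infty(B_\ell)\to0$. The variables $V(Z_\ell)$ share one integrable law under $P_\infty$. We can therefore fix $\ell$ with $E_\infty[V(Z_\ell);B_\ell]\le\delta/2$ and $\varepsilon_\ell\le1$.

Put $h(z)=E_\infty^z[V(Z_\ell);B_\ell]$. Then $E_\infty h(Z_0)\le\delta/2$, and (H3) gives $h\le C+V\le(C+1)V$. Applying (H3) to $h/(C+1)$, we find $s_0\ge1$ such that
$$E_\infty^zh(Z_s)\le\delta/2+(C+1)\varepsilon_sV(z)\le\delta V(z)\qquad\text{for all }z\text{ and }s\ge s_0.\tag{5}$$

**Many votes.** Let $b=s_0+\ell$ and $t_i=k+ib$. For $1\le i\le N$, let $F_i$ be the event $B_\ell$ evaluated on the block $(Y_{t_i-\ell},\dots,Y_{t_i})$. Write $\mathcal G_t=\sigma(Z_0,\dots,Z_t)$. By the Markov property, (4) and (5) give
$$P_0(F_i^c\mid\mathcal G_{t_i-\ell})\le\delta,\qquad E_\infty[1_{F_i}V(Z_{t_i})\mid\mathcal G_{t_{i'}}]\le\delta V(Z_{t_{i'}})\quad(0\le i'<i).$$

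Given $I\subset\{1,\dots,N\}$, apply these bounds successively, starting from the largest index in $I$. Since $L_{k-1}^{-1}$ is $\mathcal G_k$-measurable with $P_0$-mean one, and $V\ge1$, we obtain
$$P_k\Big(\bigcap_{i\in I}F_i^c\Big)\le\delta^{|I|},\qquad P_\infty\Big(\bigcap_{i\in I}F_i\Big)\le C\delta^{|I|}.$$

Let $G$ be the event that at least $N/2$ of the $F_i$ occur. A union bound over the sets $I$ with $|I|\ge N/2$ proves both claims, because $2^N\delta^{N/2}=2^{-N}$. ∎

## 4. Proof of the theorem

Write $J=K+c$.

**Step 1: false alarms.** By (1),
$$P(T_A=n,\ \nu\le n)=E_\infty[\Omega_nR_n;\,T_A=n]\ge A\,\Omega_nP_\infty(T_A=n)=A\,P(T_A=n,\ \nu>n).$$
Summing over $n$ gives $\mathrm{PFA}(T_A)\le1/(1+A)$.

**Step 2: no rule is faster.** Fix $0<t<1/J$, choose $K'>K$ with $t(K'+c)<1$, and let $n=\lfloor t|\log\alpha|\rfloor$. Every $T\in\mathbb C_\alpha$ satisfies
$$\alpha\ge P(T\le k+n<\nu)=\Omega_{k+n}P_\infty(T\le k+n).$$
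Hence, by (1),
$$P_k(T\le k+n)\le P_k\big(L_{k+n}^k>e^{K'n}\big)+\frac{\alpha\,e^{K'n}}{\Omega_{k+n}}.$$

Fix $k$ and let $\alpha\to0$. The first term tends to $0$ by (3). The second equals $\alpha^{1-t(K'+c)+o(1)}$ by (2), so it also tends to $0$. Neither term depends on $T$. Dominated convergence in $k$ yields
$$\sup_{T\in\mathbb C_\alpha}P\big(T-\nu\le t|\log\alpha|\big)\to0 .\tag{6}$$
Since $D_m(T)\ge s^mP(T-\nu>s)$ for every $s>0$, letting $t\uparrow1/J$ gives
$$\inf_{T\in\mathbb C_\alpha}D_m(T)\ge(1+o(1))\big(|\log\alpha|/J\big)^m.\tag{7}$$

**Step 3: the delay of $T_A$ in probability.** Let $\xi_A=(T_A-\nu)^+/\log A$ for $A\ge e$. Keeping one term of $R_{k+n}$ shows that, when $\omega_k>0$ and $n\ge1$,
$$\{T_A>k+n\}\subset\big\{\omega_kL_{k+n}^k/\Omega_{k+n}<A\big\}.\tag{8}$$

Take $t>1/J$ and $n=\lfloor t\log A\rfloor$. By (2) and (3),
$$\frac{\log(\omega_kL_{k+n}^k/\Omega_{k+n})}{\log A}\to tJ>1\qquad P_k\text{-a.s.}$$
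So $P_k(T_A>k+n)\to0$, and dominated convergence in $k$ gives $P(\xi_A>t)\to0$. By Step 1, (6) applies to $T_A$ with $\alpha=1/A$. Together these show that $\xi_A\to1/J$ in probability.

**Step 4: uniform integrability.** By (8), $L_{k+Nb}^k<A/\omega_k$ on $\{T_A>k+Nb\}$. With $G$ from Lemma 2, (1) gives
$$P_k(T_A>k+Nb)\le P_k(G^c)+\frac A{\omega_k}P_\infty(G)\le2C\,\frac A{\omega_k}\,2^{-N}.$$
Consequently the variable
$$\zeta_A=\Big(\frac{T_A-\nu}{b}-\big\lceil\log_2(A/\omega_\nu)\big\rceil\Big)^+$$
satisfies $P(\zeta_A>i)\le2C\,2^{-i}$ for all integers $i\ge0$ and all $A\ge e$. Moreover,
$$\xi_A\le b\,\big(3+2|\log\omega_\nu|+\zeta_A\big).$$

We also have $E|\log\omega_\nu|^m<\infty$. For $c=0$ this is assumed. For $c>0$ it holds because $\omega_k\le\Omega_{k-1}$ decays exponentially and $x|\log x|^m=O(\sqrt x)$ on $(0,1]$. Hence the family $(\xi_A^m)_{A\ge e}$ is uniformly integrable.

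**Conclusion.** Steps 3 and 4 give $E\xi_A^m\to J^{-m}$. Dividing by $P(T_A\ge\nu)\to1$ proves (i). Part (ii) follows from (i), Step 1 and (7).

For (iii), let $\beta=\mathrm{PFA}(T_A)$, so that $\beta\le1/A$. We have $\beta>0$, since otherwise (7) would force $D_m(T_A)=\infty$. Applying (7) with $\alpha=\beta$ and comparing with (i) gives $|\log\beta|\le(1+o(1))\log A$. ∎

**Remark.** When $c>0$, even Lemma 2 can be skipped. By (1) and (8), $\omega_kP_k(T_A>k+n)\le A\,\Omega_{k+n}$. Summing over $k$ gives $P(T_A-\nu>n)=O(Ae^{-cn/2})$, which already makes every power of $\xi_A$ uniformly integrable. For such priors the theorem therefore holds in any model satisfying (1) and (3) with $0<K<\infty$, whether hidden Markov or not.

## 5. The theorem contains Theorem 4.1 of [FT]

**Hypotheses.** Condition C1 of [FT] makes both matrices $a_j$ irreducible and aperiodic, and both chains $Z$ $V$-uniformly ergodic. For $j=\infty$ the latter is (H3). For $j=0$ it implies that the invariant law is unique and that the stationary chain is mixing, which gives (H2). The two chains need not share the same $V$.

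Condition C2 includes $0<K<\infty$. It also requires $M_1^j$ and $\mathrm{diag}(f_j(Y_0\mid x))$ to be a.s. invertible, where $f_j(\cdot\mid x)$ is the stationary density of $Y_0$ given $X_0=x$. An invertible matrix has no zero row, and the stationary law of $a_j$ charges every state. This gives the positivity in (H1).

Finally, their condition of order $r$ on the prior implies ours for every $0<m\le r$.

**The constant $K$.** In [FT], $K$ is the mean log-likelihood-ratio increment when $Z$ and the two filters run in an invariant law under the post-change dynamics. Under that law, $Y$ has distribution $P_0$. The partial sums of the increments are the logarithms in Lemma 1, with random $u$ and $v$. By Birkhoff's ergodic theorem, their averages converge to a variable whose mean is the constant of [FT]. By Lemma 1, that variable is our $K$. So the two constants agree.

**The threshold condition.** The last sentence of [FT, Theorem 4.1] prints the condition on general thresholds as $-\log\mathrm{PFA}(T_{A_\alpha})\sim\log A_\alpha$. Taken literally, this is insufficient. By (iii), the choice $A_\alpha=\alpha^{-2}$ satisfies it, yet by (i) it multiplies the delay moment by $2^m$.

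The correct condition is $\log A_\alpha\sim|\log\alpha|$. It appears in their Theorem 2.1, from which they deduce the statement, and it is the one used in (ii). By (iii), it holds in particular when $\mathrm{PFA}(T_{A_\alpha})=\alpha$.

**Conventions at the change point.** Section 1 follows formulas (3.3)–(3.4) of [FT]. They also mention carrying the hidden state across the change, and the proof covers this too.

Indeed, for $k\ge1$, start the post-change chain from $(X,Y_{k-1})$, where $X$ has any $\mathcal F_{k-1}$-measurable conditional law. Define $L_n^k$ by (1). Section 4 uses only (1)–(3) and Lemma 2, so two checks suffice:

* By (H1), the $P_0$-conditional law of $X_{k-1}$ given $\mathcal F_{k-1}$ charges every state, so still $P_k\ll P_0$. Also, $L_n^k$ is a time shift of the ratio in Lemma 1. Hence (3) holds.
* Lemma 2 holds because (4) is valid for every starting point.

The same reasoning covers their convention $\Lambda_0=1$, in which $Y_0$ keeps its pre-change law even when $\nu=0$. The hypothesis $\nu=0$ then has law $P_1$ and likelihood ratio $L_n^1$.
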